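\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}

\title[Elliott's Density Conjecture]{Elliott's Density Conjecture on Free Modules of Integer-Valued Polynomials}
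\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how often the module \(\Int_n(D)\) of integer-valued polynomials
of degree at most \(n\) over a Dedekind domain \(D\) is free. Elliott
conjectured that, if the P\'olya group \(\Po(D)\) is finite, then these \(n\)
have a natural density which is rational and at least \(1/|\Po(D)|\). We prove
the conjecture for every Galois number field and give a closed formula for the
density. For every other number field we prove the same formula at almost all
scales, and in particular in logarithmic density. Existence in this sense and
rationality hold for all Dedekind domains with finite P\'olya group, but we
construct one for which the lower bound fails. The main step is a cancellation
theorem for iterated sums of additive functions, proved by ergodic methods.
\end{abstract}

\maketitle

\section{Introduction}

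For a domain \(D\) with fraction field \(K\neq D\), put
\[
  \Int(D)=\{h\in K[X] : h(D)\subseteq D\},\qquad
  \Int_n(D)=\{h\in\Int(D) : \deg h\le n\}.
\]
The question of when these modules are free goes back to P\'olya and
Ostrowski. Ma \cite{Ma} recently showed that \(\Int(D)\) can fail to be flat,
which settles Problem 19 of \cite{CFFG}. In the classical case of a Dedekind
domain, \(\Int(D)\) is always free, but only because it is projective of
infinite rank. The arithmetic of \(D\) shows up in the modules \(\Int_n(D)\).

Let \(D\) be Dedekind. For a prime power \(q\), let \(\Pi_q\) be the product of
the finitely many maximal ideals of index \(q\). The \emph{P\'olya group}
\(\Po(D)\) is the subgroup of \(\Cl(D)\) generated by the classes \([\Pi_q]\).
It is trivial exactly when every \(\Int_n(D)\) is free. J.~Elliott
\cite{Elliott} made the following conjecture (see also \cite{CFFG}).

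\begin{quote}
If \(\Po(D)\) is finite, then the set of \(n\) for which \(\Int_n(D)\) is free
has a natural density. This density is rational and is at least
\(1/|\Po(D)|\).
\end{quote}

Elliott proved special cases, and computed or conjectured the density for
several Galois fields of degree at most six. Spirito \cite{Spirito} used Markov
chains to treat the sum attached to a single class \([\Pi_q]\) whose order
divides \(q\) or is prime to \(q\). The related problem of the exponents of
finitely many fixed primes in \(n!\) is solved in \cite{BK,LS}. In a non-Galois
field, however, infinitely many \(\Pi_p\) may be nonprincipal. The problem then
involves iterated products of multiplicative functions which behave like the
Liouville function.

We need two definitions. A bounded sequence \((a_n)\) has \emph{mean \(\delta\)
at almost all scales} (compare \cite{TT2}) if
\[
  \lim_{L\to\infty}\frac1{\log L}\int_1^L
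  \Bigl|\frac1x\sum_{n\le x}a_n-\delta\Bigr|\,\frac{dx}x=0 .
\]
Equivalently, the ordinary averages tend to \(\delta\) as \(x\to\infty\) outside
a set of logarithmic density zero. For the indicator function of a set we speak
of \emph{density at almost all scales}. Such a set has logarithmic density
\(\delta\), and its natural density can only be \(\delta\).

A character \(\chi\) of \(\Po(D)\), of order \(m\), is \emph{admissible} if it
satisfies the following conditions.
\begin{enumerate}
\item[(A1)] For every prime \(p\) and every \(d\ge1\), the order of
  \(\chi(\Pi_{p^d})\) is a power of \(p\).
\item[(A2)] If \(e=v_2(m)\ge2\), then
  \(\chi\bigl(\prod_{d\ge1}\Pi_{2^d}^{\lfloor(e-1)/d\rfloor}\bigr)^{m/2}=1\).
\end{enumerate}

\begin{theorem}\label{thm:main}
Let \(D\) be the ring of integers of a number field \(K\). The set of \(n\) for
which \(\Int_n(D)\) is free has density
\[
  \delta(D)=\frac1{|\Po(D)|}\sum_{\chi\ \mathrm{admissible}}\frac1{\ord\chi}
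\]
at almost all scales. In particular, \(\delta(D)\) is rational and at least
\(1/|\Po(D)|\). If \(K/\Q\) is Galois, then \(\delta(D)\) is a natural density.
\end{theorem}

For example, \(\Q(\sqrt{-5})\) has P\'olya group of order two and both
characters are admissible, so \(\delta=3/4\). For general Dedekind domains, the
rationality survives and the lower bound does not.

\begin{theorem}\label{thm:general}
Let \(D\) be any Dedekind domain with \(\Po(D)\) finite. The set of \(n\) for
which \(\Int_n(D)\) is free has a rational density \(\delta(D)\) at almost all
scales. It is a natural density if the sum of \(1/p\) over the primes \(p\)
with \(\Pi_p\) nonprincipal converges, and in particular if \(D\) has positive
characteristic.
\end{theorem}

\begin{theorem}\label{thm:counter}
There is a Dedekind domain \(D\) with \(\Po(D)\cong\Z/5\) for which this natural
density exists and is less than \(1/5\).
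\end{theorem}

One part of the conjecture is not settled here. For a general non-Galois field
we do not remove the exceptional set of scales, so we determine the value of
the natural density without proving that it exists.

The proof rests on a simple observation. If the partial sums of a sequence
modulo \(m\) are biased, then changing a single term rotates the bias. We show
that the sequences which occur can be perturbed at isolated places without
changing their statistics. In the Galois case the perturbations are
translations of \(\widehat\Z\). In general we use a theorem of Tao and
Ter\"av\"ainen \cite{TT} to pass to arithmetic progressions in an ergodic
system, an idea also due to Frantzikinakis and Host \cite{FH}. The
perturbations are then built from the structure groups of Host and Kra
\cite{HK}.

\section{The Steinitz Class Criterion}

Let \(D\) be a Dedekind domain whose P\'olya group \(G=\Po(D)\), written
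additively, is finite. The letters \(p\) and \(\ell\) denote primes, and
\(e_m(a)=\exp(2\pi ia/m)\).

\begin{proposition}[{\cite[Section II.3]{CC}}]
Let \(w_q(j)=\sum_{i\ge1}\lfloor j/q^i\rfloor\). Then
\[
  \Int_n(D)\cong\bigoplus_{j=0}^n\ \prod_q\Pi_q^{-w_q(j)} .
\]
\end{proposition}

For \(k,n\ge1\) put
\[
  b_k(p)=\sum_{d\mid k}[\Pi_{p^d}],\qquad
  f(n)=\sum_p\ \sum_{k=1}^{v_p(n)}b_k(p).
\]
By M\"obius inversion, the \(b_k(p)\) for fixed \(p\) generate the same subgroup
\(G_p\) as the \([\Pi_{p^d}]\). We have
\(\sum_qw_q(j)[\Pi_q]=f(1)+\dots+f(j)\), so Steinitz's theorem gives
\begin{equation}\label{eq:c}
  \Int_{N-1}(D)\text{ is free}\iff c(N):=\sum_{1\le n<N}(N-n)f(n)=0 .
\end{equation}

The function \(f\) is \emph{additive}: \(f(nn')=f(n)+f(n')\) for coprime
\(n,n'\). Call an additive function \(g\colon\N\to\Z/m\) \emph{pretentious} if
there are \(Q\ge1\) and a homomorphism \(\psi\colon(\Z/Q)^\times\to\Z/m\) such
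that the sum of \(1/p\) over the \(p\nmid Q\) with \(g(p)\ne\psi(p)\) converges.
Sections 3--5 prove the following result.

\begin{proposition}\label{prop:key}
Let \(g\colon\N\to\Z/m\) be additive, let \(a,r\in\Z\), and put
\[
  \eta(n)=a+(r-n)g(n),\qquad
  \Gamma(N)=e_m\Bigl(\sum_{1\le n<N}\eta(n)\Bigr).
\]
If \(\eta\) is not periodic, then \(\Gamma\) has mean \(0\) at almost all
scales. If in addition \(g\) is pretentious, then \(\Gamma\) has ordinary mean
\(0\).
\end{proposition}

We first introduce the bias of a sequence. Let \(S\) denote the shift. For
\(\xi\in(\Z/m)^\Z\) put
\[
  A_H(\xi)=\frac1H\sum_{h=0}^{H-1}e_m(\xi_0+\dots+\xi_{h-1}).
\]
Since \(H^{-1}\sum_{0\le h<H}\Gamma(n+h)=\Gamma(n)A_H(\eta(n+\cdot))\), we have
\begin{equation}\label{eq:local}
  \Bigl|\sum_{N\le x}\Gamma(N)\Bigr|
  \le\sum_{n\le x}\bigl|A_H(\eta(n+\cdot))\bigr|+2H .
\end{equation}
If \(A_H(\xi)\) has a nonzero limit \(\lambda\) as \(H\to\infty\), put
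\(A(\xi)=\lambda/|\lambda|\). Otherwise put \(A(\xi)=0\). This Borel function
satisfies
\[
  A(\xi)=e_m(\xi_0)A(S\xi).
\]
If \(\xi\) is a stationary process, then \(A_H(\xi)\) converges almost surely,
by Birkhoff's theorem for the map \((\xi,j)\mapsto(S\xi,j+\xi_0)\). Hence
\begin{equation}\label{eq:zero}
  A(\xi)=0\text{ almost surely}\quad\Longrightarrow\quad\E|A_H(\xi)|\to0 .
\end{equation}

\begin{lemma}\label{lem:single}
Let \(S\) be a self-map of a set \(\Omega\). Suppose that
\(\varphi\colon\Omega\to\Z/m\) and \(B\colon\Omega\to\mathbf C\) satisfy
\(B=e_m(\varphi)\cdot B\circ S\). If \(|B(\omega)|=1\), and
\(\varphi(S^h\omega)\ne\varphi(S^h\omega')\) for exactly one \(h\in[0,H)\), then
\[
  |B(\omega)-B(\omega')|+|B(S^H\omega)-B(S^H\omega')|\ge1/m .
\]
\end{lemma}

\begin{proof}
We have \(B(\omega)=\zeta B(S^H\omega)\) and \(B(\omega')=\zeta'B(S^H\omega')\)
for distinct \(m\)th roots of unity \(\zeta,\zeta'\). The left side is
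therefore at least \(|\zeta-\zeta'|\,|B(S^H\omega)|=|\zeta-\zeta'|\).
\end{proof}

\section{The Pretentious Case}

\begin{proof}[Proof of Proposition~\ref{prop:key} for pretentious \(g\)]
Assume that \(\Gamma\) does not have ordinary mean \(0\). We show that \(\eta\)
is periodic.

\emph{Step 1: passage to \(\widehat\Z\).}
Write \(\psi=\sum_p\psi_p\), where \(\psi_p\colon\Z_p^\times\to\Z/m\) is a
continuous homomorphism which is zero for \(p\nmid Q\). Define \(g_p\) on
\(\Z_p\setminus\{0\}\) by
\[
  g_p(p^ku)=g(p^k)-k\sum_{\ell\ne p}\psi_\ell(p)+\psi_p(u)
  \qquad(k\ge0,\ u\in\Z_p^\times).
\]
Then \(g(n)=\sum_pg_p(n)\) for \(n\ge1\). For \(p\nmid Q\), the function
\(g_p\) is supported on \(p\Z_p\), and even on \(p^2\Z_p\) if \(g(p)=\psi(p)\).
So \(g_p\) is supported on \(d_p\Z_p\), where \(d_p\in\{1,p,p^2\}\) and
\(\sum1/d_p<\infty\). Thus
\[
  \varphi(t)=a+(r-t)\sum_pg_p(t_p)
\]
is defined for almost every \(t=(t_p)\in\widehat\Z=\prod\Z_p\).

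Dropping the terms with \(p>P\) changes \(\varphi\) on a set of measure at most
\(\sum_{p>P}1/d_p\), and changes \(\eta\) on a set whose upper density has the
same bound. The truncated function is locally constant off a closed null set,
and \(\N\) is equidistributed in \(\widehat\Z\). Therefore
\[
  \lim_{x\to\infty}\frac1x\sum_{n\le x}|A_H(\eta(n+\cdot))|
  =\int|A_H(\varphi(t+\cdot))|\,dt .
\]
By \eqref{eq:local} and \eqref{eq:zero}, the function
\(B(t)=A(\varphi(t+\cdot))\) is nonzero on a set of positive measure. As
\(t\mapsto t+1\) is ergodic, \(|B|=1\) almost everywhere.

It suffices to show that \(\eta\) is periodic modulo each prime power
\(\ell^e\) exactly dividing \(m\). Replacing \(B\) by \(B^{m/\ell^e}\), we may
assume that \(m=\ell^e\). By Lemma~\ref{lem:single}, for every
\(y\in\widehat\Z\) and every \(H\),
\begin{equation}\label{eq:transl}
\begin{split}
  &\PP\bigl(\varphi(t+y+h)\ne\varphi(t+h)\text{ for exactly one }h\in[0,H)\bigr)\\
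  &\qquad\le2m\,\|B(\cdot+y)-B\|_1 .
\end{split}
\end{equation}
The right side tends to \(0\) as \(y\to0\).

\emph{Step 2: translation at one prime.}
Put \(\tilde g_p=g_p\) for \(p\ne\ell\), and \(\tilde g_\ell=rg_\ell\). Regard
\(y\in\Z_p\) as an element of \(\widehat\Z\) whose other coordinates vanish. If
\(p\ne\ell\), then
\[
  \varphi(t+y)-\varphi(t)=(r-t_\ell)\bigl(\tilde g_p(t_p+y)-\tilde g_p(t_p)\bigr),
\]
and \(t_\ell\) is independent of \(t_p\). If \(p=\ell\) and \(y\) is small, then
\(g_\ell(t_\ell+y)=g_\ell(t_\ell)\) unless \(m\mid t_\ell\), so that
\(\varphi(t+y)-\varphi(t)=\tilde g_\ell(t_\ell+y)-\tilde g_\ell(t_\ell)\).

Let \(\rho(p,y,H)\) be the measure of the set of \(t\in\Z_p\) such that
\(\tilde g_p(t+y+h)\ne\tilde g_p(t+h)\) for exactly one \(h\in[0,H)\). In both
cases the left side of \eqref{eq:transl} is at least \(\rho(p,y,H)/m\). Hence
\begin{equation}\label{eq:rho}
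  \rho(p,y,H)\to0\quad\text{as }y\to0\text{ in }\widehat\Z,
  \text{ uniformly in }p\text{ and }H .
\end{equation}

\emph{Step 3: \(\tilde g_p(t)\) depends only on \(v_p(t)\).}
Let \(\tilde\psi\) be the restriction of \(\tilde g_p\) to \(\Z_p^\times\). It
is a homomorphism, and \(\tilde g_p(tu)=\tilde g_p(t)+\tilde\psi(u)\). Suppose
that \(\tilde\psi\ne0\), and let \(j\ge1\) be minimal with
\(\tilde\psi(1+p^j\Z_p)=0\). Choose a unit \(s\equiv1\pmod{p^{j-1}}\) with
\(\tilde\psi(s)\ne0\). Then \(u_0=p^{j-1}/(s-1)\) is a unit.

Take \(y=p^{k+j-1}\) and \(H=p^k\). Adding \(y\) does not change \(\tilde g_p\)
at a point of valuation less than \(k\). Exactly one of the points \(t+h\) has
the form \(p^ku\) with \(u\in\Z_p\), and this \(u\) is uniformly distributed.
If \(u\equiv u_0\pmod{p^j}\), the value there changes by \(\tilde\psi(s)\). So
\(\rho(p,y,H)\ge p^{-j}\) for all \(k\), contrary to \eqref{eq:rho}.

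\emph{Step 4: \(\tilde g_p(p^{k+1})=\tilde g_p(p^k)\) for all but finitely many
pairs \((p,k)\).}
Suppose that equality fails for a pair \((p,k)\) with \(k\ge0\). Take
\(y=H=\lfloor p/2\rfloor p^k\). If \(t+h\) and \(t+y+h\) have different
valuations, then one valuation is \(k\) and the other is larger. The points
\(t+h\) and \(t+y+h\), for \(0\le h<H\), are \(2H\le p^{k+1}\) consecutive
elements, so at most one has valuation larger than \(k\). With probability
\(2Hp^{-k-1}(1-1/p)\ge1/3\), one of them has valuation exactly \(k+1\). Thus
\(\rho(p,y,H)\ge1/3\). Along infinitely many pairs \((p,k)\) these \(y\) would
tend to \(0\) in \(\widehat\Z\), contrary to \eqref{eq:rho}.

By Steps 3 and 4, each \(g_p\) with \(p\ne\ell\) is periodic on \(\N\), and all
but finitely many vanish. The function \((r-t)g_\ell(t)\) is locally constant
on \(\Z_\ell\setminus\{0\}\). Near \(0\) it equals \(\tilde g_\ell(t)\), which
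is constant there. So it too is periodic on \(\N\), and \(\eta\) is periodic.
\end{proof}

\section{An Ergodic Obstruction}

In this section \(T\) is a homeomorphism of a compact metric space \(Y\),
\(\mu\) is an ergodic invariant probability measure, and
\(\varphi\colon Y\to\Z/m\) is continuous. For \(s\ge1\), let \(Z_s\) be the
Host--Kra factor of order \(s\), with \(\sigma\)-algebra \(\cZ_s\). Let
\(\cZ_\infty\) be the join of this increasing sequence. Departing from the
usual notation, we write \(Z_0\) and \(\cZ_0\) for the factor generated by the
functions invariant under some positive power of \(T\). We use the following
facts.

\begin{enumerate}
\item[(a)] For bounded \(F_j\), the averages over \(n\) of
  \(\prod_{j=1}^kF_j\circ T^{jn}\) converge in \(L^2\). The limit is unchanged
  if each \(F_j\) is replaced by \(\E(F_j\mid\cZ_\infty)\)
  \cite[Theorems 1.1 and 12.1]{HK}.
\item[(b)] For \(s\ge1\), the system \(Z_s\) is an inverse limit of \(s\)-step
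  nilsystems \cite[Theorem 10.1]{HK}.
\item[(c)] For \(s\ge1\), the system \(Z_s\) is an extension of \(Z_{s-1}\) by a
  \emph{connected} compact metrizable abelian group \(U_s\). For \(s\ge2\) this
  is \cite[Theorem 9.5]{HK}. For \(s=1\), the group \(U_1\) is the identity
  component of the Kronecker group \(Z_1\).
\item[(d)] Let \(s\ge1\) and \(\E(F\mid\cZ_s)=0\). For almost every \(y\), the
  sequence \(F(T^ny)a_n\) has mean \(0\) for every \(s\)-step nilsequence
  \((a_n)\) (\cite{HK2}; see \cite[Theorem 1.2]{EZ}).
\end{enumerate}

Define a stationary \(Y\)-valued process \((y_h)_{h\in\Z}\), with law
\(P_\mu\), by
\begin{equation}\label{eq:P}
  \E\prod_hF_h(y_h)=\lim_{W\to\infty}\ \lim_{N\to\infty}\frac1N\sum_{n\le N}
  \int\prod_hF_h\bigl(T^{(Wn+1)h}y\bigr)\,d\mu(y).
\end{equation}
Here the products are finite and \(W\) runs through the factorials.

The inner limit exists by (a). To see that the outer limit exists, we may
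assume by (a), (b) and approximation that the \(F_h\) are continuous functions
on a nilsystem. For fixed \(y\), the integrand is then a continuous function
evaluated at time \(Wn+1\) along an orbit in a product nilsystem. The orbit
closure has finitely many connected components. If \(W\) is divisible by their
number, the points at times \(Wn+1\) are equidistributed in one fixed component
\cite{Leibman}. So the mean over \(n\) is eventually independent of \(W\), and
dominated convergence applies. All one-dimensional marginals in \eqref{eq:P}
equal \(\mu\). Hence the formula, which defines \(P_\mu\) for continuous
\(F_h\), holds for all bounded measurable \(F_h\).

Let \(\cF_s\) be generated by the \(\cZ_s\)-measurable functions of all the
\(y_h\). Let \(z\) be the image of \(y_0\) in \(Z_0\).

\begin{lemma}\label{lem:indep}
The process \((y_h)\) has the following properties.
\begin{enumerate}
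\item The image of \(y_h\) in \(Z_0\) is \(T^hz\) almost surely. In particular,
  \(z\) generates \(\cF_0\).
\item For \(0\le s\le\infty\), \(h\ne j\), and bounded \(F,F'\),
  \[
    \E\bigl(F(y_h)F'(y_j)\mid\cF_s\bigr)
    =\E(F\mid\cZ_s)(y_h)\,\E(F'\mid\cZ_s)(y_j).
  \]
\item For \(s=\infty\), the same formula holds for any number of distinct
  coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
If \(F\) is invariant under a positive power of \(T\), then \eqref{eq:P} gives
\(\E|F(y_h)-F(T^hy_0)|^2=0\). This proves (1). Part (3) follows from (a).

In (2) we may take \(j=0\). By the mean ergodic theorem for \(T^{Wh}\) and
martingale convergence,
\[
  \E\,F(y_h)F''(y_0)=\int F''\cdot\E(F\mid\cZ_0)\circ T^h\,d\mu
\]
for all bounded \(F''\). Together with (1), this gives the case \(s=0\).

Let \(1\le s<\infty\). By symmetry and (b), it suffices to show that
\[
  \E\,F(y_h)F'(y_0)\prod_i\Phi_i(y_i)=0
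\]
when \(\E(F\mid\cZ_s)=0\) and the \(\Phi_i\) are continuous functions on an
\(s\)-step nilfactor. For fixed \(y\), the sequence
\(\prod_i\Phi_i(T^{(Wn+1)i}y)\) is an \(s\)-step nilsequence. It remains one if
its \(n\)th term is placed at position \((Wn+1)|h|\) and zeros are placed
elsewhere. (Embed the nilpotent group in a connected, simply connected one,
take a root of the translation, and multiply by a periodic indicator
function.) Now apply (d), for \(T\) or \(T^{-1}\), under the integral in
\eqref{eq:P}.
\end{proof}

Put \(\xi_h=\varphi(y_h)\). A \emph{perturbation} is a \(\Z/m\)-valued process
\(\xi'\), jointly stationary with \((y_h)\), such that
\begin{itemize}
\item \((z,\xi')\) has the same law as \((z,\xi)\), and
\item the events \(E_h=\{\xi_h\ne\xi'_h\}\) are pairwise independent given
  \(z\).
\end{itemize}
Its \emph{profile} is \(u(z)=\PP(E_0\mid z)\). Given \(z\), the expected number
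of changes in \([0,H)\) is
\[
  \sigma_H^u(z)=\sum_{0\le h<H}u(T^hz).
\]

\begin{lemma}\label{lem:family}
Suppose that \(\varphi\) is not \(\cZ_0\)-measurable. For every
\(\varepsilon>0\) there is a countable family of perturbations whose profiles
\(u\) satisfy the following conditions.
\begin{enumerate}
\item \(\int\sup_uu\le\varepsilon\).
\item Some \(u\) has positive integral.
\item For almost every \(z\) and every \(H\), the closure of the set of numbers
  \(\sigma^u_H(z)\) is an interval containing \(0\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(b\in\Z/m\), write \(p_{s,b}=\mu(\varphi=b\mid\cZ_s)\).

Suppose first that \(\varphi\) is not \(\cZ_\infty\)-measurable, so that
\(v=1-\sum_bp_{\infty,b}^2\) is nonzero. Given \(\cF_\infty\), the \(\xi_h\) are
independent. Replace each of them, independently and with probability \(t\), by
a conditionally independent copy. This preserves the law of \((z,\xi)\), and
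\[
  \PP(E_h\mid\cF_\infty)=tv(y_h),\qquad
  \PP(E_h\cap E_j\mid\cF_\infty)=t^2v(y_h)v(y_j)\quad(h\ne j).
\]
By Lemma~\ref{lem:indep}(2) with \(s=0\), we obtain a perturbation with profile
\(t\,\E(v\mid\cZ_0)\). Take all rational \(t\) with
\(0\le t\le\min(\varepsilon,1)\).

From now on \(\varphi\) is \(\cZ_\infty\)-measurable. Let \(1\le s<\infty\) and
\(\alpha\in U_s\), and let \(w=(w_h)\) be the image of \((y_h)\) in
\(Z_s^\Z\). The element \(\alpha\) acts on \(Z_s\), preserves its measure,
commutes with \(T\), and acts trivially on \(Z_{s-1}\). By \eqref{eq:P}, the
process \(\alpha w=(\alpha w_h)\) has the same law as \(w\).

Given \(w\), choose \((y'_h)\) independently of \((y_h)\), according to the
conditional measure of \(P_\mu\) over \(\alpha w\). Put
\(\xi'_h=\varphi(y'_h)\). The process \((y'_h)\) has law \(P_\mu\) and has the
same \(z\). By Lemma~\ref{lem:indep}(2),
\[
  \PP(E_h\mid w)=v(w_h),\qquad \PP(E_h\cap E_j\mid w)=v(w_h)v(w_j)\quad(h\ne j),
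\]
where now \(v=1-\sum_bp_{s,b}\cdot(p_{s,b}\circ\alpha)\). Using the same lemma
with \(s=0\), we see that \(\xi'\) is a perturbation. Its profile is
\[
  u_{s,\alpha}(z)=1-\sum_b\int p_{s,b}\cdot(p_{s,b}\circ\alpha)\,d\mu_z ,
\]
where \((\mu_z)\) is the disintegration of \(\mu\) over \(Z_0\).

On \(Z_s=Z_{s-1}\times U_s\), the measure \(\mu_z\) is a product with Haar
measure. So \(u_{s,\alpha}(z)\) is continuous in \(\alpha\), for almost every
\(z\). Setting \(u_s(z)=1-\sum_b\int p_{s,b}^2\,d\mu_z\), we have
\begin{equation}\label{eq:chain}
  u_{s,0}=u_s,\qquad\int_{U_s}u_{s,\alpha}\,d\alpha=u_{s-1}.
\end{equation}
By martingale convergence, \(u_s\) decreases to \(0\) almost everywhere.

Suppose that \(\varphi\) is \(\cZ_s\)-measurable for no finite \(s\). Then no
\(u_s\) is zero. Choose \(s_0\) with \(2\int u_{s_0}\le\varepsilon\). Take the
profiles \(u_{s,\alpha}\) with \(s>s_0\) and \(\alpha\) in a countable dense
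subgroup of \(U_s\). Condition (2) is clear. In these perturbations, \(y_0\)
and \(y'_0\) have the same image in \(Z_{s_0}\). Comparing both with a third
point chosen independently over that image gives
\(u_{s,\alpha}\le2u_{s_0}\), which proves (1). Since \(U_s\) is connected, the
values \(\sigma_H^{u_{s,\alpha}}(z)\), for \(\alpha\in U_s\), form a compact
interval. By \eqref{eq:chain}, it contains \(\sigma_H^{u_s}(z)\) and
\(\sigma_H^{u_{s-1}}(z)\). Consecutive intervals therefore meet, and
\(\sigma_H^{u_s}(z)\to0\). This proves (3).

Finally, suppose that \(\varphi\) is \(\cZ_s\)-measurable, with \(s\ge1\)
minimal. Then \(u_s=0\), and the stabilizer of \(\varphi\) in \(U_s\) is a
proper closed subgroup. The dual of \(U_s\) is countable and torsion-free, so
it embeds in \(\mathbf R\). Hence \(U_s\) has a dense one-parameter subgroup
\(\alpha(t)\). Take the profiles \(u_{s,\alpha(t)}\) with \(t\in[0,t_0]\)
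rational. These \(\alpha(t)\) generate a dense subgroup, which gives (2).
Continuity in \(t\) gives (3). By dominated convergence it also gives (1) when
\(t_0>0\) is small.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If \(\varphi\) is not \(\cZ_0\)-measurable, then \(A(\xi)=0\) almost surely.
\end{proposition}

\begin{proof}
Suppose that the shift-invariant event \(\mathcal B=\{A(\xi)\ne0\}\) has
probability \(\beta>0\). Consider a perturbation with profile \(u\).

For a bounded function \(\Phi\) on \(Z_0\), the variables
\(\Phi(T^hz)(1_{E_h}-u(T^hz))\) are pairwise orthogonal. Since \(Z_0\) is
ergodic, the averages of \(\Phi(T^hz)1_{E_h}\) tend in \(L^2\) to the constant
\(\int\Phi u\). As \(\mathcal B\) is invariant, it follows that
\(\E(\Phi(z)1_{E_0}1_{\mathcal B})=\beta\int\Phi u\). Thus
\[
  \PP(E_h\cap\mathcal B\mid z)=\beta\,u(T^hz).
\]
Let \(V\) count the \(h\in[0,H)\) for which \(E_h\) occurs, and put
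\(\sigma=\sigma^u_H(z)\). We have \(1_{V=1}\ge V-V(V-1)\), so pairwise
independence gives
\[
  \PP(\{V=1\}\cap\mathcal B\mid z)\ge\beta\sigma-\sigma^2 .
\]
Put \(\theta(z)=\E(|A(\xi)-A(\xi')|\mid z)\). Lemma~\ref{lem:single} now yields
\begin{equation}\label{eq:clash}
  \beta\sigma-\sigma^2\le m\bigl(\theta(z)+\theta(T^Hz)\bigr)
  \quad\text{for almost every }z .
\end{equation}

Fix \(\kappa>0\). Choose a function \(A^*\) of finitely many coordinates
\(\xi_{-k},\dots,\xi_k\) with \(|A^*|\le1\) and
\(\E|A(\xi)-A^*(\xi)|\le\kappa\). Take the family of Lemma~\ref{lem:family} with
\(\varepsilon=\kappa/(2k+1)\). Each of its members satisfies
\(\theta\le\Theta\), where
\[
  \Theta(z)=2\,\E\bigl(|A(\xi)-A^*(\xi)|\mid z\bigr)
  +2\sum_{|h|\le k}\sup_uu(T^hz),\qquad\int\Theta\le4\kappa .
\]

For a profile with positive integral, \(\sigma_H^u(z)\to\infty\) almost
everywhere. So for large \(H\) it exceeds \(\beta/2\) on a set of measure at
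least \(1/2\). On this set, by Lemma~\ref{lem:family}(3), the numbers
\(\sigma^u_H(z)\) come arbitrarily close to \(\beta/2\). The family is
countable, so \eqref{eq:clash} gives
\(\beta^2/4\le m(\Theta(z)+\Theta(T^Hz))\) almost everywhere on the set.
Integrating, we get \(\beta^2/8\le8m\kappa\). This is false for small
\(\kappa\).
\end{proof}

\section{The Non-Pretentious Case}

We use two theorems on multiplicative functions bounded in modulus by \(1\).
For such functions put
\[
  \DD(\gamma,\gamma';x)^2
  =\sum_{p\le x}\frac{1-\operatorname{Re}\gamma(p)\overline{\gamma'(p)}}p .
\]
This distance satisfies the triangle inequality.

\begin{proposition}[Tao--Ter\"av\"ainen {\cite[Theorem 1.2(i)]{TT}}]
\label{prop:TT}
Let \(\gamma_0,\dots,\gamma_k\) be multiplicative and bounded by \(1\), and let
\(h_0,\dots,h_k\in\Z\). Suppose that \(L_i\to\infty\) and that
\[
  C(d)=\lim_{i\to\infty}\frac1{\log L_i}\sum_{n\le L_i}\frac1n
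  \prod_{j=0}^k\gamma_j(n+dh_j)
\]
exists for every \(d\ge1\). Then \(C\) is a uniform limit of periodic
functions.
\end{proposition}

\begin{proposition}[Tao {\cite[Corollary 1.5]{Tao}}]\label{prop:Tao}
Let \(\gamma\) be multiplicative and bounded by \(1\). Suppose that, for every
Dirichlet character \(\vartheta\) and every \(C\ge1\),
\[
  \inf_{|t|\le Cx}\DD(\gamma,\vartheta(n)n^{it};x)\to\infty
  \qquad(x\to\infty).
\]
Then for all integers \(m\ge1\) and \(b\ne b'\),
\[
  \sum_{n\le L}\frac{\gamma(mn+b)\overline{\gamma(mn+b')}}n=o(\log L).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:key} for non-pretentious \(g\)]
\emph{Step 1: \(\gamma=e_m(g)\) satisfies the hypothesis of
Proposition~\ref{prop:Tao}.}
This step is standard. Suppose that \(\DD(\gamma,\vartheta(n)n^{it};x)\) stays
bounded along a sequence of pairs \((x,t)\) with \(x\to\infty\) and
\(|t|\le Cx\). Raising to the power \(M=m\ord\vartheta\) shows that
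\(\DD(1,n^{i\tau};x)\) is bounded, where \(\tau=Mt\). We have
\[
  \DD(1,n^{i\tau};x)^2=\log\log x-\log|\zeta(1+1/\log x+i\tau)|+O(1).
\]
By the Vinogradov--Korobov bound, this zeta value is
\(O(|\tau|^{-1}+\log^{2/3}(3+|\tau|))\). Hence \(t=O(1/\log x)\), and so
\(\DD(\gamma,\vartheta;x)\) is bounded. Both functions take finitely many
values, so the sum of \(1/p\) over the \(p\) with
\(\gamma(p)\ne\vartheta(p)\) converges. By Dirichlet's theorem,
\(\vartheta^m\) is principal. Thus \(g\) is pretentious, a contradiction.

\emph{Step 2: passage to the processes of Section 4.}
Let \(Y=(\Z/m\times\Z/m)^\Z\), with the shift \(T\). Let \(\omega\in Y\) be the
sequence \((n\bmod m,\ g(n))_n\), where \(g(n)=0\) for \(n\le0\). Write
\((j(y),b(y))\) for the zeroth coordinate of \(y\), and put
\[
  \varphi(y)=a+(r-j(y))b(y).
\]
Then \(\varphi(T^n\omega)=\eta(n)\) for \(n\ge1\). Every sequence tending to
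infinity has a subsequence \((L_i)\) along which
\[
  \frac1{\log L_i}\sum_{n\le L_i}\frac{\delta_{T^n\omega}}n
\]
converges weakly to an invariant probability measure \(\nu\). Let
\(\nu=\int\mu\,d\pi(\mu)\) be its ergodic decomposition.

The linear span of the multiplicative functions bounded by \(1\) is an algebra
containing \(\gamma\). It also contains every function of period \(m\). Indeed,
by the Chinese remainder theorem it suffices to treat the period \(p^e\). Such
a function is a linear combination of the constant \(1\) and of functions
\(1_{v_p(n)=k}\,\vartheta(n/p^k)\), with \(\vartheta\) a character modulo
\(p^e\). For \(k=0\) this is \(\vartheta\), and for \(k\ge1\) its sum with
\(\vartheta\) is multiplicative.

Proposition~\ref{prop:TT} therefore applies to
\[
  C(d)=\int\prod_hF_h\bigl(\varphi(T^{dh}y)\bigr)\,d\nu(y)
\]
for any finitely many functions \(F_h\) on \(\Z/m\). It shows that
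\(C(Wn+1)\to C(1)\) uniformly in \(n\), as \(W\) runs through the factorials.
By \eqref{eq:P} and dominated convergence, the law of \((\varphi(T^hy))_h\)
under \(\nu\) is thus the \(\pi\)-average of the laws of \(\xi\) under the
measures \(P_\mu\).

\emph{Step 3: \(\varphi\) is not \(\cZ_0\)-measurable, for almost every
\(\mu\).}
Put
\[
  F=1_{j=r-1}\,e_m(b)=1_{j=r-1}\,e_m(\varphi-a).
\]
By Proposition~\ref{prop:Tao}, the functions \(F\circ T^{mn}\) are pairwise
orthogonal in \(L^2(\nu)\). So, whenever \(m\mid W\), the ergodic averages of
\(F\) under \(T^W\) tend to \(0\) almost everywhere. Hence
\(\E_\mu(F\mid\cZ_0)=0\) for almost every \(\mu\). On the other hand,
\(j\circ T=j+1\) almost everywhere, so the set \(\{j=r-1\}\) lies in \(\cZ_0\)
and has \(\mu\)-measure \(1/m\). If \(\varphi\) were \(\cZ_0\)-measurable, then
\(F\) would be a nonzero \(\cZ_0\)-measurable function. This proves the claim.

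By Steps 2 and 3 and Proposition~\ref{prop:obstruction}, the bias \(A\) of the
sequence \((\varphi(T^hy))_h\) vanishes for \(\nu\)-almost every \(y\).
Integrating \eqref{eq:local} against \(dx/x^2\) gives
\[
  \limsup_{i\to\infty}\frac1{\log L_i}\int_1^{L_i}
  \Bigl|\sum_{N\le x}\Gamma(N)\Bigr|\frac{dx}{x^2}
  \le\int\bigl|A_H\bigl((\varphi(T^hy))_h\bigr)\bigr|\,d\nu(y).
\]
By \eqref{eq:zero}, the right side tends to \(0\) as \(H\to\infty\). The
original sequence was arbitrary, so \(\Gamma\) has mean \(0\) at almost all
scales.
\end{proof}

\section{The Density Formula}

Let \(\chi\) be a character of \(G\) of order \(m\). Write
\(\chi\circ f=e_m(f_\chi)\), where \(f_\chi\colon\N\to\Z/m\) is additive, and put
\(\eta_r(n)=(r-n)f_\chi(n)\). By \eqref{eq:c},
\begin{equation}\label{eq:class}
  \chi(c(N))=e_m\Bigl(\sum_{1\le n<N}\eta_r(n)\Bigr)
  \qquad\text{for }N\equiv r\pmod m .
\end{equation}

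\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix \(\chi\) and \(r\bmod m\), and consider the sequence
\(1_{N\equiv r}\,\chi(c(N))\). If \(\eta_r\) is periodic, then so is this
sequence. Otherwise, expand the indicator function in additive characters. By
\eqref{eq:class} and Proposition~\ref{prop:key}, the sequence then has mean
\(0\) at almost all scales.

Hence \(\chi(c(N))\) has a mean \(M(\chi)\) at almost all scales. It is the sum
of the means of the periodic pieces. If \(k\) is prime to \(|G|\), then the
same classes \(r\) give periodic \(\eta_r\) for \(\chi\) and for \(\chi^k\). So
the automorphism \(\zeta\mapsto\zeta^k\) of the \(|G|\)th cyclotomic field sends
\(M(\chi)\) to \(M(\chi^k)\). By \eqref{eq:c}, the required density exists and
equals
\begin{equation}\label{eq:delta}
  \delta(D)=\frac1{|G|}\sum_\chi M(\chi).
\end{equation}
This number is Galois invariant, hence rational.

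Finally, \(f(p)=[\Pi_p]\). Under the convergence hypothesis every \(f_\chi\) is
pretentious, with \(\psi=0\), and all the means above are ordinary means. In
positive characteristic, at most one prime \(p\) has \(\Pi_p\ne D\).
\end{proof}

\begin{lemma}\label{lem:periodic}
Let \(D\) be the ring of integers of a number field. If \(\eta_r\) is periodic,
then \(\chi\) satisfies \textup{(A1)} and \(m\mid r\).
\end{lemma}

\begin{proof}
Let \(\ell^e>1\) exactly divide \(m\). Let \(\lambda\colon G\to\Z/\ell^e\) be
the surjection induced by \(\chi\), and put \(g=\lambda\circ f\). Let \(Q\) be a
period of \(\eta_r\) divisible by \(\ell^e\). Note that \(b_k(p)\) is a periodic
function of \(k\), because only finitely many \(\Pi_{p^d}\) differ from \(D\).

Suppose that \(n_1\equiv n_2\pmod Q\) and \(\ell\nmid n_1n_2\). Choose \(n'\)
prime to \(n_1n_2\) with \(n_1n'\equiv r-1\pmod{\ell^e}\). Then
\(\eta_r(n_in')\equiv g(n_i)+g(n')\pmod{\ell^e}\) for \(i=1,2\), so
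\(g(n_1)=g(n_2)\). Thus \(g\) has period \(Q\) on the integers prime to
\(\ell\). In particular, it induces a homomorphism on \((\Z/Q)^\times\).

For \(p\nmid Q\) we get \(g(p^k)=kg(p)\), that is,
\(\lambda(b_k(p))=\lambda(b_1(p))\) for all \(k\). It follows that
\(\lambda([\Pi_{p^d}])=0\) for \(d\ge2\). If \(p\) is also unramified, then
\(\prod_d\Pi_{p^d}=pD\) is principal, so \(g(p)=0\). By Dirichlet's theorem,
\(g\) vanishes on all integers prime to \(Q\).

Now let \(p\ne\ell\) be arbitrary and \(k\ge v_p(Q)\). There is a positive
integer \(s\) prime to \(pQ\) with \(p^{k+1}\equiv p^ks\pmod Q\). Hence
\(g(p^{k+1})=g(p^k)\). So \(\lambda(b_k(p))\) vanishes for all large \(k\), and
by periodicity for all \(k\). Thus \(\lambda(G_p)=0\). As \(\ell\) was
arbitrary, (A1) holds.

Finally, \(\eta_r(\ell^kQ)\equiv r\,g(\ell^{k+v_\ell(Q)})\pmod{\ell^e}\) is
independent of \(k\). So \(r\lambda(b_k(\ell))\) vanishes for all large \(k\),
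and hence for all \(k\). Since \(\lambda(G_\ell)=\Z/\ell^e\), we get
\(\ell^e\mid r\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:periodic}, \(M(\chi)=0\) unless (A1) holds, and then only
the class \(N\equiv0\pmod m\) can contribute. Assume (A1). Then \(\chi(G_p)\) is
killed by \(p^{v_p(m)}\). The terms \(b_k(p)\) with \(k\ge v_p(m)\) therefore
contribute nothing to \(\eta_0(n)=-nf_\chi(n)\), and \(\eta_0\) is periodic. For
\(m\mid N\), formula \eqref{eq:class} becomes
\[
  \chi(c(N))=\prod_p\ \prod_{1\le k<v_p(m)}\chi(b_k(p))^{-N(N/p^k-1)/2},
\]
since \(N(N/p^k-1)/2\) is the sum of the multiples of \(p^k\) below \(N\).

For odd \(p\) the exponent is divisible by \(p^{v_p(m)}\), so these factors
equal \(1\). Let \(e=v_2(m)\). If \(e\le1\), there are no other factors. If
\(e\ge2\), then \(N/2^k-1\) is odd for \(k<e\), and so
\[
  \chi(c(N))=\chi\bigl(f(2^{e-1})\bigr)^{N/2}=\epsilon^{N/m},\qquad
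  \epsilon=\chi\bigl(f(2^{e-1})\bigr)^{m/2}=\pm1 .
\]
Since \(f(2^{e-1})=\sum_d\lfloor(e-1)/d\rfloor[\Pi_{2^d}]\), condition (A2) says
that \(\epsilon=1\). Hence \(M(\chi)=1/m\) if \(\chi\) is admissible, and
\(M(\chi)=0\) otherwise. The formula now follows from \eqref{eq:delta}. The
trivial character is admissible, which gives the lower bound.

If \(K/\Q\) is Galois and \(p\) is unramified, then \(\Pi_p\) is \(pD\) or
\(D\). The density is then a natural density by Theorem~\ref{thm:general}.
\end{proof}

\begin{corollary}
Elliott's conjecture holds for the ring of integers \(D\) of every Galois number
field. If the field is tamely ramified over \(\Q\), then
\(\delta(D)=1/|\Po(D)|\).
\end{corollary}

\begin{proof}
The order of \([\Pi_{p^d}]\) divides the ramification index of \(p\). In the
tame case, only the trivial character satisfies (A1).
\end{proof}

\section{The Counterexample}

For number fields we used the periodicity of \(b_k(p)\) in \(k\). We now build a
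domain for which this sequence is nonzero and has finite support. The
construction adapts the polynomial Dedekind domains of Eakin and Heinzer
\cite{EH} and Peruginelli \cite{Peruginelli}.

Let \(q=101\). Let \(R\subset K_0=\F_q(t)\) be the ring of functions on the
projective line which are regular outside a fixed closed point of degree
\(5\). The degree map identifies \(\Cl(R)\) with \(\Z/5\), and \(R\) has at
least eight maximal ideals of each degree.

\begin{lemma}\label{lem:domain}
For each maximal ideal \(\mathfrak p\) of \(R\), let \(k_{\mathfrak p}\) be an
algebraic extension of \(R/\mathfrak p\). There is a Dedekind domain
\(D\supseteq R\) with the following properties.
\begin{enumerate}
\item Each \(\mathfrak pD\) is maximal, with residue field \(k_{\mathfrak p}\).
\item All other maximal ideals of \(D\) have infinite residue field.
\item The map \(\Cl(R)\to\Cl(D)\) is injective.
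\end{enumerate}
\end{lemma}

\begin{proof}
Write the completion of \(R\) at \(\mathfrak p\) as \((R/\mathfrak p)[[\pi]]\).
Choose \(\alpha_{\mathfrak p}\in k_{\mathfrak p}[[\pi]]\) transcendental over
\(K_0\), with coefficients generating \(k_{\mathfrak p}\) over
\(R/\mathfrak p\). Since \(K_0\) is countable, this is possible with any
prescribed constant term in \(R/\mathfrak p\). For \(h\in K_0[X]\), let
\(v_{\mathfrak p}(h)\) be the \(\pi\)-adic valuation of
\(h(\alpha_{\mathfrak p})\).

We choose the constant terms as follows. List the nonzero elements of
\(K_0[X]\) as \(h_1,h_2,\dots\). For each \(n\) and all but finitely many
\(\mathfrak p\), the polynomials \(h_1,\dots,h_n\) are \(\mathfrak p\)-integral
and have a common non-root in \(R/\mathfrak p\). Enumerate the maximal ideals,
and at the \(i\)th one use such a non-root, with \(n\le i\) as large as
possible. Then every \(h\ne0\) has \(v_{\mathfrak p}(h)=0\) for all but finitely
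many \(\mathfrak p\). Put
\[
  D=\{h\in K_0[X] : v_{\mathfrak p}(h)\ge0\text{ for all }\mathfrak p\}
  \supseteq R[X].
\]
Every nonzero fractional ideal \(I\) of \(R\) is invertible, so
\begin{equation}\label{eq:ID}
  ID=\{h\in K_0[X] : v_{\mathfrak p}(h)\ge v_{\mathfrak p}(I)
  \text{ for all }\mathfrak p\}.
\end{equation}

In particular, \(\mathfrak pD\) is the kernel of the residue map
\(D\to k_{\mathfrak p}\). Let \(\overline D\) be the closure of \(D\) in
\(k_{\mathfrak p}[[\pi]]\). It contains the completion of \(R\), so
\(\overline D\cap\pi k_{\mathfrak p}[[\pi]]=\pi\overline D\). It also contains
the constant term of each of its elements, as the limit of the \(q^{n!}\)th
powers of that element. By induction it contains every coefficient of
\(\alpha_{\mathfrak p}\). The residue map is therefore onto, which proves (1).

Any other nonzero prime \(\mathfrak q\) of \(D\) meets \(R\) in \(0\), so
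\(D/\mathfrak q\) is infinite. Inverting the nonzero elements of \(R\) turns
\(D\) into \(K_0[X]\). Hence \(\mathfrak q=hK_0[X]\cap D\) for an irreducible
\(h\). By \eqref{eq:ID}, \(\mathfrak q=hI^{-1}D\), where
\(I=\prod\mathfrak p^{v_{\mathfrak p}(h)}\). Thus every nonzero prime of \(D\) is
invertible, so \(D\) is Dedekind and (2) holds.

If \(ID\) is principal, its generator is a unit of \(K_0[X]\) and so lies in
\(K_0\). By \eqref{eq:ID} it also generates \(I=ID\cap K_0\). This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
With \(\mu\) now denoting the M\"obius function, put
\[
  a_d=\sum_{k\mid d,\ k\le3}\mu(d/k)\in\Z/5 .
\]
Then \(\sum_{d\mid k}a_d\) is \(1\) for \(k\le3\) and \(0\) for \(k>3\). Also,
\(a_d=0\) when \(25\mid d\).

For each \(d\) with \(a_d\ne0\), let \(d'\in\{d,d/5\}\) be the part of \(d\)
prime to \(5\). Choose \(n_d\in\{1,2,3,4\}\) with \(n_dd'\equiv a_d\pmod5\).
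Assign the field \(k_{\mathfrak p}=\F_{q^d}\) to \(n_d\) maximal ideals
\(\mathfrak p\) of degree \(d'\). At most eight ideals of each degree are
needed, so they can all be chosen distinct. Assign \(\overline{\F}_q\) to the
remaining ideals, and let \(D\) be given by Lemma~\ref{lem:domain}.

Then \([\Pi_{q^d}]=a_d\) in \(\Z/5\subseteq\Cl(D)\). So \(\Po(D)\cong\Z/5\), and
\(b_k(q)\) is \(1\) for \(k\le3\) and \(0\) for \(k>3\). Let \(N_k\) be the
least nonnegative residue of \(N\) modulo \(q^k\). In \(\Z/5\) we have
\[
  c(N)=\sum_{k=1}^3\sum_{j=0}^{N-1}\Bigl\lfloor\frac j{q^k}\Bigr\rfloor
  =\sum_{k=1}^3\frac{(N-N_k)(N+N_k-q^k)}{2q^k}.
\]
Put \(y=2N-1\) and \(y_k=2N_k-1\). Since \(q\equiv1\pmod5\), we obtain
\[
  8c(N)=3y^2-y_1^2-y_2^2-y_3^2 .
\]
Over \(\F_5\), the sum of three squares represents \(0\) in \(25\) ways and each
nonsquare in \(20\) ways. As \(3\) is a nonsquare, the form on the right has
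\(25+4\cdot20=105\) zeros in \(\F_5^4\).

The sequence \(c(N)\) has period \(5q^3\). Over one period, write
\[
  N=t_0+t_1q+t_2q^2+t_3q^3,\qquad 0\le t_0,t_1,t_2<q,\quad0\le t_3<5 .
\]
The digits are independent, and \(t_3\) is uniform modulo \(5\). Each of the
other three is, modulo \(5\), within total variation distance \(4/(5q)\) of
uniform. Modulo \(5\), the vector \((y_1,y_2,y_3,y)\) is an invertible affine
function of \((t_0,t_1,t_2,t_3)\). By \eqref{eq:c}, the natural density exists
and satisfies
\[
  \delta(D)\le\frac{105}{625}+\frac{12}{505}<\frac15 . \qedhere
\]
\end{proof}

\section{Use of AI}

The results and proofs in this paper were found and written by an AI system.
They have not been checked by a human reader or by a proof assistant.

\end{document}
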